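\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathbb A}
\newcommand{\Sy}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\gap}{\operatorname{gap}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp conditions for rates in the central limit theorem\\ for Banach valued dependent variables}
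\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the error in the central limit theorem, for test functions of smoothness $p>2$, for stationary sequences in an arbitrary separable Banach space. Neither the central limit theorem nor a moment bound on the partial sums is assumed. For $p\in]2,3]$, our projective criterion gives the rate $n^{-(p-2)/2}$ under the mixing condition $\sum_k k^{p-2}\int_0^{\beta(k)}Q^p(u)\,du<\infty$, or under its $\tau$-mixing version, where the weight $k$ was previously required. In Hilbert space this condition is necessary, and we find the exact worst-case rate when it fails. We also show that no strong mixing condition yields any rate. For $p>3$, the same condition implies that the error is of the order of the differences of moments, up to $O(n^{-(p-2)/2})$, and gives an Edgeworth expansion with this remainder.
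\end{abstract}

\section*{Introduction}
Let $(\B,\|\cdot\|)$ be a separable Banach space over $\R$, and let $(X_i)_{i\in\Z}$ be a strictly stationary sequence of centered random elements of $\B$, adapted to a stationary filtration $(\F_i)_{i\in\Z}$. We fix $p>2$, write $p=l+\delta$ with $l$ an integer and $\delta\in]0,1]$, and suppose that $0<\E\|X_0\|^p<\infty$. Set $S_n=X_1+\dots+X_n$ and $W_n=n^{-1/2}S_n$.

If $g:\B\to\R$ is $m$ times Fr\'echet differentiable, $[g]_{m+\delta}$ stands for the $\delta$-H\"older constant of $g^{(m)}$. Let $\Lambda_p(\B,M)$ be the set of functions $f$ with $[f]_p\leq1$ and $\|f^{(r)}(0)\|\leq M$ for $2\leq r\leq l$. Given a Gaussian element $G$ having the limiting covariance of $W_n$, we study
\[
\Delta_n(f)=|\E f(W_n)-\E f(G)|,\qquad D_n(p,M)=\sup_{f\in\Lambda_p(\B,M)}\Delta_n(f).
\]

For i.i.d.\ variables and $p\leq3$, bounds of order $n^{-(p-2)/2}$ go back to Paulauskas, Zolotarev and Bentkus (see the survey \cite{BGPR}), and G\"otze \cite{Got} obtained asymptotic expansions. Utev \cite{Ute} reached the order $n^{-1/2}$ for $\phi$-mixing sequences in spaces of type 2. Our starting point is the next theorem, due to Bigot. Its projective coefficients are recalled in Section \ref{s:banach}.

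\begin{thm}[{\cite[Theorem 1.1]{Big}}]\label{t:bigot}
Let $p\in]2,3]$. Suppose that $\sum_k\gamma(k)<\infty$, that $W_n$ converges in law to $G$ and that $(\|W_n\|^2)_n$ is uniformly integrable. Then
\[
D_n(p,M)\leq n^{-\delta/2}\Big((c+M)\sum_{k\geq1}k^{\delta/2}\gamma(k)+\sum_{k=1}^n(k+2)\gamma_{2,\delta}(k)+\E\|X_0\|^p+\E\|G\|^p\Big),
\]
where $c$ depends on $\delta$, $\E\|G\|^2$ and $\sup_k\E\|W_k\|^2$.
\end{thm}

Let $Q$ be the upper tail quantile function of $\|X_0\|$. For an ergodic $\beta$-mixing sequence in a 2-smooth space, it is deduced in \cite{Big} that $D_n(p,M)=O(n^{-\delta/2})$ when $\sum_kk\int_0^{\beta(k)}Q^p(u)\,du<\infty$, and there is a similar result for $\tau$-mixing sequences. We know of no weaker mixing condition for this class of functions in infinite dimension. More is known for real variables: see \cite{DR,DMR09,LA,HL} for ideal and Wasserstein distances, and \cite{GH,JWZ} for expansions. Probabilities of balls in Hilbert space are treated in \cite{Jir}.

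We improve Theorem \ref{t:bigot} in three ways.
\begin{itemize}
\item Theorem \ref{t:main} removes the assumptions of convergence in law and of uniform integrability. Its bound involves neither $\E\|W_k\|^2$, nor the norm of $G$, nor the geometry of $\B$.
\item The weight $k$ is lowered to $k^{p-2}$, for averaged coefficients which obey the same mixing estimates. The $\beta$-mixing condition becomes
\begin{equation}\label{e:intro}
\sum_{k\geq1}k^{p-2}\int_0^{\beta(k)}Q^p(u)\,du<\infty ,
\end{equation}
which has the form of the condition in Rio's Rosenthal inequality \cite[Chapter 6]{Rio}. Theorem \ref{t:sharp} shows that \eqref{e:intro} is necessary in $\ell^2$, whatever the tail and the mixing rate, and gives the exact rate when it fails.
\item Theorems \ref{t:all} and \ref{t:edge} cover all $p>3$ under the same condition. We prove its necessity up to $p=4$, and make no such claim for $p>4$.
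\end{itemize}

Section \ref{s:banach} contains the upper bounds and Section \ref{s:hilbert} the lower bounds. In Section \ref{s:Lq} we treat the empirical process of intermittent maps, for which the range $\gamma<1/3$ of \cite{Big} becomes $\gamma<1/p$, and this threshold is sharp. Section \ref{s:proofs} gathers the proofs, and Annex \ref{s:annex} two elementary facts on smooth functions.

We write $\E_t=\E(\cdot\,|\F_t)$, $\overline Y=Y-\E Y$, and $S_t=0$ for $t\leq0$.

\section{Rates of convergence in a general Banach space}\label{s:banach}

Moments are understood in the projective sense, as in \cite{JK}. Let $\Sy_0=\R$, and let $\Sy_r$ be the $r$-th symmetric projective tensor power of $\B$. This is the completion of the span of the commutative products $x_1\cdots x_r$ for the norm $\|z\|=\sup|A(z)|$, where $A$ runs over the symmetric $r$-linear forms of norm at most $1$. One has $\|zz'\|\leq\|z\|\,\|z'\|$. An element $z\in\Sy_r$ acts on functions by $zg(x)=g^{(r)}(x)(z)$, and this action is extended linearly to sums of tensors of different degrees.

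Put $\sigma_k=\E(X_0X_k)\in\Sy_2$. Our two basic assumptions are:
\begin{enumerate}[label=(\alph*)]
\item\label{ha} $\sum_{k\geq1}\|\sigma_k\|<\infty$;
\item\label{hb} $G$ is a centered Gaussian element of $\B$ such that $\E G^2=\Sigma$, where $\Sigma=\sigma_0+2\sum_{k\geq1}\sigma_k$.
\end{enumerate}
Under \ref{ha}, $\E W_n^2\to\Sigma$. Thus \ref{hb} only says that $\Delta_n(f)\to0$ for continuous quadratic forms $f$. It is necessary for $D_n(p,M)\to0$ when $M>0$, and it holds under the assumptions of Theorem \ref{t:bigot}. If $\B$ has the approximation property, it amounts to the usual identification of the covariance operator of $G$ (see \cite{JK}). In many spaces it is automatic.

\begin{lem}\label{l:type}
If $\B$ is of type 2 and \ref{ha} holds, there exists $G$ satisfying \ref{hb}.
\end{lem}

Let $\cZ_t$ be the set of finite convex combinations of the variables $\|X_j\|$, $j\leq t$. For $p\leq3$ and $k\geq1$, define
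\begin{align*}
a^*(k)&=\sup_{Z\in\cZ_0}\E\big(Z^\delta\|\E_0(X_0X_k)-\sigma_k\|\big),\\
b^*(k)&=\sup_{Z\in\cZ_0}\ \sup_{j\geq0}\E\big(Z^\delta\|\E_0(X_kX_{k+j})-\sigma_j\|\big),
\end{align*}
and $\gamma^*_{2,\delta}=\max(a^*,b^*)$. Define $a(k)$ by allowing only $Z=\|X_{-i}\|$, $i\geq0$, and $b(k)$ by allowing only $Z=\|X_0\|$. Set $\gamma_{2,\delta}=\max(a,b)$ and $\gamma(k)=\E\|\E_0(X_0X_k)\|$. These unstarred coefficients are those of \cite{Big}, except that non-symmetric bilinear forms are also allowed there, which can only increase them.

\begin{thm}\label{t:main}
Let $p\in]2,3]$ and assume \ref{ha} and \ref{hb}. Set
\[
v^2=(\E\|X_0\|^p)^{2/p}+\sum_{k\geq1}\|\sigma_k\|,\qquad
R_n=\min\Big\{\sum_{k=1}^nk^\delta\gamma^*_{2,\delta}(k),\ \sum_{k=1}^nk\,\gamma_{2,\delta}(k)\Big\}.
\]
There is a constant $C$, depending on $p$ only, such that for all $n\geq1$ and $M\geq0$,
\[
D_n(p,M)\leq Cn^{-\delta/2}\Big(v^p+(M+v^\delta)\sum_{k\geq1}(k\wedge n)^{\delta/2}\|\sigma_k\|+R_n\Big).
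\]
\end{thm}

Since $\|\sigma_k\|\leq\gamma(k)$, every rate given by Theorem \ref{t:bigot} also follows from Theorem \ref{t:main}.

We turn to an arbitrary $p>2$. For a random element $Y$ of $\Sy_r$, $1\leq r\leq l$, and for $k\geq0$, let
\[
\cN_t(Y)=\sup_{Z\in\cZ_t}\E\big((1+Z)^{p-r}\|\E_tY\|\big),\qquad
\theta_p(k)=\max_{1\leq r\leq l}\ \sup_{i_1,\dots,i_r\geq k}\cN_0\big(\overline{X_{i_1}\cdots X_{i_r}}\big).
\]
The sequence $\theta_p$ is finite and non-increasing, and $\|\sigma_k\|\leq\theta_p(k)$. Hence \ref{ha} follows from the condition
\begin{equation}\label{e:theta}
\sum_{k\geq1}k^{p-2}\theta_p(k)<\infty .
\end{equation}
When $p>3$, polynomials of degree at most $l$ may prevent the rate $n^{-(p-2)/2}$. The next result shows that they are the only obstruction.

\begin{thm}\label{t:all}
Let $p>2$, assume \eqref{e:theta} and \ref{hb}, and set $d_n=\max_{2\leq r\leq l}\|\E W_n^r-\E G^r\|$. For each $M\geq0$ there is a constant $C$ such that, for all $n\geq1$,
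\[
\frac{M}{l!}\,d_n\leq D_n(p,M)\leq C\big(d_n+n^{-(p-2)/2}\big).
\]
If $p\in]3,4]$, then $n^{-1}\E S_n^3$ converges in $\Sy_3$. If its limit is zero, $D_n(p,M)=O(n^{-(p-2)/2})$. Otherwise $D_n(p,M)$ is of exact order $n^{-1/2}$ for $M>0$.
\end{thm}

For smoother functions the obstruction can be subtracted. Let $\A=\Sy_0\oplus\dots\oplus\Sy_l$ be the commutative algebra in which terms of degree larger than $l$ are discarded. We write $z^{[r]}$ for the component of degree $r$ of $z$, and $\|z\|=\sum_r\|z^{[r]}\|$. An element of $\A$ with constant term $1$ has an inverse and a logarithm, both given by finite series. Set
\[
\mu(Y)=\sum_{r=0}^l\frac{\E Y^r}{r!}\in\A,\qquad K_n=\log\mu(W_n)-\frac\Sigma2\in\A .
\]
Thus $r!\,K_n^{[r]}$ is the difference between the cumulants of order $r$ of $W_n$ and of $G$.

\begin{thm}\label{t:edge}
Let $p>3$ and assume \eqref{e:theta} and \ref{hb}. Uniformly over the functions $f$ whose derivatives of orders $2,\dots,l^2$ are continuous and bounded by $1$,
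\[
\E f(W_n)=\sum_{j=0}^{l-2}\frac1{j!}\,\E\big[(K_n^jf)(G)\big]+O(n^{-(p-2)/2}),
\]
where $K_n^jf$ is obtained by applying $j$ times the differential operator $K_n$.
\end{thm}

All these coefficients are controlled by the $\tau$-coefficients of Dedecker and Prieur \cite{DP}.

\begin{df}
For $k\geq1$, let
\[
\tau_l(k)=\frac1l\sup_{i_1,\dots,i_l\geq k}\E\sup_h\big|\E_0h(X_{i_1},\dots,X_{i_l})-\E h(X_{i_1},\dots,X_{i_l})\big|,
\]
where $h$ runs over the $1$-Lipschitz functions on $\B^l$ for the norm $\sum_j\|x_j\|$. Let $\beta(k)\in[0,1]$ be the coefficient of absolute regularity between $\F_0$ and $\sigma(X_j,j\geq k)$.
\end{df}

From now on, $Q$ is any non-increasing function on $]0,1]$ with $\int_0^1Q^p<\infty$ which dominates the quantile function $Q_{\|X_0\|}(u)=\inf\{t\geq0:\mathbb P(\|X_0\|>t)\leq u\}$. We let $1=u_0\geq u_1\geq\dots\geq0$ be such that
\begin{equation}\label{e:uk}
\tau_l(k)\leq2\int_0^{u_k}Q(u)\,du,\qquad k\geq1 .
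\end{equation}
By Berbee's coupling lemma (see \cite[Chapter 5]{Rio}), \eqref{e:uk} holds if $u_k\geq\beta(k)$. One may also take $u_k=G_Q(\tau_l(k)/2)$, where $G_Q$ is the generalized inverse of $x\mapsto\int_0^xQ$. In that case $\int_0^{u_k}Q^p=\int_0^{\tau_l(k)/2}Q^{p-1}\circ G_Q$, which is the quantity used in \cite{Big}.

\begin{lem}\label{l:mix}
There is a constant $C$, depending only on $p$ and $Q$, such that for $k\geq1$,
\[
\|\sigma_k\|\leq C\int_0^{u_k}Q^2,\qquad\theta_p(k)\leq C\int_0^{u_k}Q^p,\qquad\text{and, if }p\leq3,\quad\gamma^*_{2,\delta}(k)\leq C\int_0^{u_k}Q^p .
\]
Moreover $\int_0^uQ^s\leq C\int_0^uQ^p$ for $1\leq s\leq p$ and $0\leq u\leq1$.
\end{lem}

Inserting these estimates in the preceding theorems gives the following result.

\begin{cor}\label{c:mix}
Assume that $\sum_k\int_0^{u_k}Q^2<\infty$ and that \ref{hb} holds. If $p\in]2,3]$, then $D_n(p,M)\leq Cr_n$, where $C$ depends only on $p$, $M$, $Q$ and $(u_k)$, and
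\begin{equation}\label{e:rn}
r_n=n^{-(p-2)/2}\sum_{k=0}^{n-1}(k+1)^{p-2}\int_0^{u_k}Q^p(u)\,du+\sum_{k\geq n}\int_0^{u_k}Q^2(u)\,du .
\end{equation}
In particular, $D_n(p,M)=O(n^{-(p-2)/2})$ if
\begin{equation}\label{e:cond}
\sum_{k\geq1}k^{p-2}\int_0^{u_k}Q^p(u)\,du<\infty .
\end{equation}
If $p>3$, the conclusions of Theorems \ref{t:all} and \ref{t:edge} hold under \eqref{e:cond}.
\end{cor}

\begin{rem}
For bounded variables, \eqref{e:cond} reduces to $\sum_kk^{p-2}\tau_l(k)<\infty$. For $p\leq3$, \cite[Proposition 1.8]{Big} requires $\sum_kk\tau_2(k)<\infty$, ergodicity, and a 2-smooth space.
\end{rem}

\section{The case of Hilbert-valued random variables}\label{s:hilbert}

We now take $\B=\ell^2$ and show that Corollary \ref{c:mix} cannot be improved. Optimality is meant for a prescribed tail and a prescribed mixing rate, as in the work of Doukhan, Massart and Rio \cite{DMR94} on the central limit theorem.

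Fix a non-increasing $Q\geq0$ with $0<\int_0^1Q^p<\infty$, and $1=u_0\geq u_1\geq\dots\geq0$ with $\sum_k\int_0^{u_k}Q^2<\infty$. Let $\mathcal C$ be the class of centered stationary sequences in $\ell^2$, with their natural filtration, such that $Q_{\|X_0\|}\leq Q$ and $\beta(k)\leq u_k$ for all $k\geq1$. A sequence is called symmetric if it has the same law as its opposite.

\begin{thm}\label{t:sharp}
\begin{enumerate}[label=(\roman*)]
\item Let $p\in]2,3]$ and $M>0$. There are constants $c,C>0$ such that, with $r_n$ given by \eqref{e:rn},
\[
c\,r_n\leq\sup_{\mathcal C}D_n(p,M)\leq C\,r_n\qquad\text{for all }n\geq1 .
\]
\item Let $p>2$. If \eqref{e:cond} fails, $\mathcal C$ contains a symmetric sequence such that $n^{(p-2)/2}D_n(p,0)\to\infty$.
\end{enumerate}
Consequently, for $p\in]2,3]$, the rate $D_n(p,M)=O(n^{-(p-2)/2})$ holds for every sequence of $\mathcal C$ if and only if \eqref{e:cond} holds. For $p\in]3,4]$, the same equivalence holds for the symmetric sequences of $\mathcal C$.
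\end{thm}

On the real line, \cite[Corollary 2.3]{Big} also covers strong mixing, and one may hope for the same in Hilbert space. This is false, even for the maximal correlation coefficient $\rho(k)$ between $\sigma(X_j,j\leq0)$ and $\sigma(X_j,j\geq k)$, which dominates the strong mixing coefficient. Dehling \cite{Deh} found a related failure of coupling under strong mixing in $\ell^2$.

\begin{prp}\label{p:rho}
Let $(\alpha_k)$ and $(\varepsilon_n)$ be positive sequences tending to $0$. There is a bounded, symmetric, stationary sequence of martingale differences in $\ell^2$ such that $\rho(k)\leq\alpha_k$ for all $k\geq1$, and $\limsup_nD_n(p,0)/\varepsilon_n=\infty$ for every $p>2$.
\end{prp}

\section{The case of empirical processes of intermittent maps}\label{s:Lq}

For $2\leq q<\infty$ the space $L^q([0,1])$ is of type 2, so Lemma \ref{l:type} applies to it. Let $\gamma\in]0,1/2[$ and let $T$ be the map of \cite{LSV}, given by $T(x)=x(1+2^\gamma x^\gamma)$ on $[0,1/2[$ and $T(x)=2x-1$ on $[1/2,1]$. Its absolutely continuous invariant probability $\nu$ has a density of exact order $x^{-\gamma}$. On $([0,1],\nu)$, consider the random element of $L^q([0,1])$
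\[
W_n(t)=n^{-1/2}\sum_{k=1}^n\big(\mathbf 1_{T^k\leq t}-\nu([0,t])\big).
\]

\begin{cor}
Let $p\in]2,3]$, $q\in[2,\infty[$ and $M\geq0$. Then $D_n(p,M)$ is $O(n^{-(p-2)/2})$ if $\gamma<1/p$, it is $O(n^{-(p-2)/2}\log n)$ if $\gamma=1/p$, and it is of exact order $n^{1+p/2-1/\gamma}$ if $1/p<\gamma<1/2$.
\end{cor}

\begin{proof}
By time reversal, $W_n$ has the law of the normalized sum of a stationary sequence bounded by $1$ in $L^q([0,1])$, for which $\tau_2(k)\leq Ck^{1-1/\gamma}$. This is shown in \cite[Section 3.2 and Lemma 3.8]{Big}, by an argument which does not use the restriction $\gamma<1/3$. The upper bounds follow from \eqref{e:rn} with $Q=1$ and $u_k=1\wedge Ck^{1-1/\gamma}$.

For the lower bound, note that $T(x)^{-\gamma}\geq x^{-\gamma}-1$ on $]0,1/2[$. Hence, for $n\geq2$ and $x\leq(2n)^{-1/\gamma}$, we have $T^k(x)\leq n^{-1/\gamma}$ for all $k\leq n$. These $x$ form a set of $\nu$-measure at least $cn^{1-1/\gamma}$. With $\bar x=\int x\,d\nu>0$, on this set and for large $n$,
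\[
\int_0^1W_n(t)\,dt=n^{-1/2}\sum_{k=1}^n(\bar x-T^k)\geq\bar x\sqrt n/2 .
\]
The function $f(y)=c_p(\int_0^1y(t)\,dt-\bar x\sqrt n/4)_+^p$ belongs to $\Lambda_p(L^q,0)$ for a suitable $c_p>0$. It satisfies $\E f(W_n)\geq cn^{p/2+1-1/\gamma}$, whereas $\E f(G)$ is exponentially small.
\end{proof}

\section{Proofs}\label{s:proofs}

We take $G$ independent of $(X_i)$. A \emph{polynomial} is a continuous polynomial on $\B$ of degree at most $l$, unless another degree is specified. Subtracting one does not change $[g]_p$. A function is \emph{flat} at $x$ if its derivatives of orders $0,\dots,l$ vanish at $x$. If $g$ is flat at $0$ and $[g]_p\leq1$, then $\|g^{(r)}(y)\|\leq\|y\|^{p-r}$ for $0\leq r\leq l$. If $\E\|Y\|^p<\infty$, then $[\E g(\cdot+Y)]_p\leq[g]_p$. The constant $C_0$ is that of Lemma \ref{l:LK}.

\subsection{Proof of Theorem \ref{t:main}}

Here $C$ depends on $p$ only. As in \cite{Big}, we use Lindeberg's method, with two changes. The past is cut into dyadic blocks, which produces the weight $k^\delta$. The moments of $\|S_k\|$ and $\|G\|$ are avoided by an interpolation inequality. Put $\sigma_0'=\sigma_0/2$, $\sigma_k'=\sigma_k$ for $k\geq1$, and $V_n=\sum_{k\geq1}(k\wedge n)^{\delta/2}\|\sigma_k\|$. Note that $\sum_{k\geq0}\|\sigma_k'\|\leq v^2$.

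\medskip\noindent\emph{Step 1. For $[g]_p\leq1$ and $1\leq i\leq n$,}
\begin{equation}\label{e:step1}
\Big|\E g(S_i)-\E g(S_{i-1})-\sum_{k=0}^{i-1}\E(\sigma_k'g)(S_{i-k-1})\Big|\leq A:=C(v^p+R_n).
\end{equation}
Expand $g(S_i)$ to the second order at $S_{i-1}$, write $g'(S_{i-1})-g'(0)$ as a telescoping sum, and use $\E X_i=0$. The left side of \eqref{e:step1} is then at most $v^p+\sum_{k=0}^{i-1}|T_k|+\sum_{k=1}^{i-1}|U_k|$, where, with $j=i-k$,
\[
T_k=\E\big[g''(S_{j-1})(\overline{X_jX_i})\big],\qquad
U_k=\int_0^1\E\big[\big(g''(S_{j-1}+tX_j)-g''(S_{j-1})\big)(X_jX_i)\big]dt .
\]
Conditioning on $\F_j$ gives $|U_k|\leq a(k)+v^\delta\|\sigma_k\|$. Since $a\leq a^*$, we get $\sum|U_k|\leq R_n+v^p$.

As $\overline{X_jX_i}$ is centered,
\[
T_k=\sum_{m\in\{1,2,4,\dots\},\ m\leq n}\E\big[\big(g''(S_{j-m})-g''(S_{j-2m})\big)(\overline{X_jX_i})\big].
\]
The difference of second derivatives is $\F_{j-m}$-measurable. Its norm is at most $m^\delta Z^\delta$, where $Z=m^{-1}\sum_{j-2m<t\leq j-m}\|X_t\|$ belongs to $\cZ_{j-m}\subset\cZ_j$. If $m\leq k$, we condition on $\F_j$ and bound the term by $m^\delta a^*(k)$. If $m>k$, we condition on $\F_{j-m}$ and bound it by $m^\delta b^*(m)$. By stationarity and Jensen's inequality $b^*$ is non-increasing. Therefore
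\[
\sum_{k=0}^{i-1}|T_k|\leq C\sum_{k=1}^nk^\delta a^*(k)+\sum_{m\in\{1,2,4,\dots\},\ m\leq n}m^{1+\delta}b^*(m)\leq C\sum_{k=1}^nk^\delta\gamma_{2,\delta}^*(k).
\]
One can instead use the differences $g''(S_{j-m})-g''(S_{j-m-1})$, $1\leq m\leq n$, as in \cite{Big}. The terms are then bounded by $a(k)$ if $m\leq k$ and by $b(m)$ if $m>k$, so that $\sum|T_k|\leq2\sum_{k\leq n}k\gamma_{2,\delta}(k)$. This proves \eqref{e:step1}.

\medskip\noindent\emph{Step 2. Oscillation of the second derivative.} Let
\[
\omega(k)=\sup\big\{\|\E g''(S_i)-\E g''(S_j)\|:\ [g]_p\leq1,\ 0\leq i,j\leq n,\ |i-j|\leq k\big\}
\]
and $\Omega=\sum_{k\geq1}\omega(k)\|\sigma_k\|$. We have $\omega(k)=\omega(k\wedge n)\leq(nv)^\delta$, so $\Omega$ is finite. We claim that
\begin{equation}\label{e:Omega}
\Omega\leq A+Cv^\delta V_n .
\end{equation}
Let $[g]_p\leq1$ and $F_i(x)=\E g(x+S_i)$. Applying \eqref{e:step1} to the translates of $g$ gives
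\begin{equation}\label{e:step2}
\Big|F_i(x)-F_{i-1}(x)-\sum_{k=0}^{i-1}\sigma_k'F_{i-1}(x)\Big|\leq A+\Omega,\qquad x\in\B,\ 1\leq i\leq n.
\end{equation}
Fix $j\leq n$ and $k\geq1$. Subtracting a polynomial from $g$ does not change $F_i''-F_j''$, so by Lemma \ref{l:flat} we may assume that $F_j$ is flat at $0$. Let $h^2=4C_0kv^2$ and
\[
N=h^p+\sup\{|F_i(x)|:\ \|x\|\leq h,\ 0\leq i\leq n,\ |i-j|\leq k\}<\infty .
\]
By Lemma \ref{l:LK}, $\|F_i''(x)\|\leq C_0h^{-2}N$ for these $i$ and $x$. Summing \eqref{e:step2} between $j$ and $i$, we get
\[
N\leq2h^p+k(A+\Omega)+kv^2C_0h^{-2}N=2h^p+k(A+\Omega)+N/4 .
\]
Hence $N\leq4h^p+2k(A+\Omega)$. Since $\|F_i''(0)-F_j''(0)\|\leq C_0h^{-2}N$, it follows that
\[
\omega(k)\leq Cv^\delta k^{\delta/2}+\frac{A+\Omega}{2v^2}.
\]
Use this bound at $k\wedge n$, multiply by $\|\sigma_k\|$ and sum. We obtain $\Omega\leq Cv^\delta V_n+(A+\Omega)/2$, which gives \eqref{e:Omega}.

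\medskip\noindent\emph{Step 3. For $[g]_p\leq1$ and $t\geq0$,}
\begin{equation}\label{e:gauss}
\Big|\E g(\sqrt t\,G)-g(0)-\frac t2\Sigma g(0)\Big|\leq C(tv^2)^{p/2},\qquad\|\E g''(\sqrt t\,G)-g''(0)\|\leq C(tv^2)^{\delta/2}.
\end{equation}
By \ref{hb}, both left sides are unchanged when a polynomial is subtracted from $g$. So we assume that $g$ is flat at $0$, and that $t>0$. Let $H_s(x)=\E g(x+\sqrt s\,G)$. Taylor's formula gives
\[
H_{s+\epsilon}(x)=\E H_s(x+\sqrt\epsilon\,G)=H_s(x)+\frac\epsilon2\Sigma H_s(x)+O(\epsilon^{p/2})
\]
uniformly in $s$ and $x$, so $\partial_sH_s=\frac12\Sigma H_s$. Let $h^2=2C_0tv^2$ and $N=h^p+\sup_{s\leq t,\|x\|\leq h}|H_s(x)|$. Lemma \ref{l:LK} yields $N\leq2h^p+tv^2C_0h^{-2}N$, that is, $N\leq4h^p$. This gives the first bound in \eqref{e:gauss}, and Lemma \ref{l:LK} gives the second.

\medskip\noindent\emph{Step 4. Conclusion.} Let $f\in\Lambda_p(\B,M)$ and $g_i(x)=n^{p/2}\E f\big(n^{-1/2}(x+\sqrt{n-i}\,G)\big)$. Then $[g_i]_p\leq1$, $g_{i-1}=\E g_i(\cdot+G)$, and
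\[
n^{p/2}\big(\E f(W_n)-\E f(G)\big)=\sum_{i=1}^n\big(\E g_i(S_i)-\E g_i(S_{i-1}+G)\big).
\]
By \eqref{e:step2} and \eqref{e:gauss}, the $i$-th term is at most $A+\Omega+Cv^p+\|\E g_i''(S_{i-1})\|\sum_{k\geq i}\|\sigma_k\|$ in absolute value. For $k\geq i$, the second bound in \eqref{e:gauss} gives
\[
\|\E g_i''(S_{i-1})\|\leq\omega(k)+\|g_i''(0)\|\leq\omega(k)+n^{\delta/2}(M+Cv^\delta).
\]
Consequently
\[
\Delta_n(f)\leq n^{-\delta/2}(A+2\Omega+Cv^p)+(M+Cv^\delta)\sum_{k\geq1}\frac{k\wedge n}n\|\sigma_k\| .
\]
The last sum is at most $n^{-\delta/2}V_n$, and \eqref{e:Omega} ends the proof.\qed

\subsection{Proof of Theorem \ref{t:all}}

In this subsection and the next, \eqref{e:theta} is in force. The constants may depend on $p$, $M$, the sequence and $G$, but not on time indices or test functions. The first lemma extends \eqref{e:step1}. It relies on successively centered products, as in the centered moments of Statulevi\v cius \cite{SS}, and on the classical device of splitting at the largest gap (see \cite{DL}).

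\begin{lem}\label{l:exp}
There are tensors $\pi_r(k)\in\Sy_r$, for $2\leq r\leq l$ and $k\geq0$, such that
\begin{equation}\label{e:pi}
\sum_{k\geq0}(k+1)^{p-r}\|\pi_r(k)\|<\infty
\end{equation}
and such that, for $1\leq m\leq l$ and $i\geq1$,
\begin{equation}\label{e:exp}
\Big|\E g(S_i)-\E g(S_{i-1})-\sum_{r=2}^m\sum_{k=0}^{i-1}\E(\pi_r(k)g)(S_{i-k-1})\Big|\leq C[g]_{m+\delta}.
\end{equation}
\end{lem}

\begin{proof}
Fix $i$. A \emph{word} is a list $w=((t_1,r_1),\dots,(t_d,r_d))$ of pairs of positive integers with $i=t_1>\dots>t_d$ and $|w|:=\sum r_j\leq l$. Set $e(w)=t_d$ and $\gap(w)=\max_j(t_j-t_{j+1})$, with $\gap(w)=0$ if $d=1$. Define random tensors of degree $|w|$ by
\[
Y_{(i,r)}=X_i^r/r!,\qquad Y_{w,(t,r)}=\overline{Y_w}\,X_t^r/r! .
\]
We first show that
\begin{equation}\label{e:dec}
\begin{gathered}
\cN_t(\overline{Y_w})\leq C\theta_p\big(\gap(w)\vee(e(w)-t)\big)\quad\text{for }t\leq e(w),\\
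\|\E Y_w\|\leq C\theta_p(\gap(w))\quad\text{if }d\geq2 .
\end{gathered}
\end{equation}
As long as the degrees do not exceed $l$, for $s\leq t$ and deterministic $z$ we have
\begin{gather*}
\|\E Y\|\leq\cN_s(Y)\leq\cN_t(Y),\qquad\cN_t(\overline Y)\leq C\cN_t(Y),\\
\cN_t(zY)\leq\|z\|\cN_t(Y),\qquad\cN_t(YX_s)\leq C\cN_t(Y).
\end{gather*}
The first three properties follow from the definition and Jensen's inequality. The last one holds because $(1+Z)^{p-r-1}\|X_s\|\leq2^p(1+Z')^{p-r}$, where $Z'=(Z+\|X_s\|)/2\in\cZ_t$.

Now $Y_w$ is a sum of a bounded number of terms $z\Pi$, where $z$ is deterministic with $\|z\|\leq C$, and $\Pi$ is a product of variables $X_s$ with $s\geq e(w)$. Hence $\cN_t(\overline{Y_w})\leq C\theta_p(e(w)-t)$. If $\gap(w)=t_j-t_{j+1}$, apply this bound at time $t_{j+1}$ to the word $w'$ made of the first $j$ pairs of $w$. Since $Y_w$ is obtained from $\overline{Y_{w'}}$ by centerings and by multiplications by variables $X_s$ with $s\leq t_{j+1}$, we get $\cN_{t_{j+1}}(Y_w)\leq C\theta_p(\gap(w))$. This implies \eqref{e:dec}.

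For $k<i$, let $\pi_r(k)$ be the sum of the $\E Y_w$ over the words with $|w|=r$ and $e(w)=i-k$. By stationarity it does not depend on $i$, and $\pi_1=0$. There are at most $Cj^{r-2}$ words with $|w|=r$ and $\gap(w)=j\geq1$, and they satisfy $i-e(w)\leq lj$. So \eqref{e:pi} follows from \eqref{e:dec} and \eqref{e:theta}.

By homogeneity it is enough to bound the left side of \eqref{e:exp} by $C$ when $[g]_{m+\delta}\leq1$. For $|w|\leq m$, set
\[
I_w=\E\big[g^{(|w|)}(S_{e(w)-1})(Y_w)\big],\qquad T_w=\E\big[g^{(|w|)}(S_{e(w)-1})(\overline{Y_w})\big].
\]
Taylor's formula gives $|\E g(S_i)-\E g(S_{i-1})-\sum_{r=1}^mI_{(i,r)}|\leq C$. If $|w|<m$, we telescope and then expand at $S_{t-1}$:
\[
T_w=\sum_{t=1}^{e(w)-1}\E\big[\big(g^{(|w|)}(S_t)-g^{(|w|)}(S_{t-1})\big)(\overline{Y_w})\big]
=\sum_{t=1}^{e(w)-1}\Big(\sum_{r=1}^{m-|w|}I_{w,(t,r)}+\epsilon_{w,t}\Big),
\]
where $|\epsilon_{w,t}|\leq\E(\|X_t\|^{m+\delta-|w|}\|\E_t\overline{Y_w}\|)\leq\cN_t(\overline{Y_w})$. Write $I_w=(I_w-T_w)+T_w$ and iterate. Each word with $|w|\leq m$ appears once, and the terms $I_w-T_w$ add up to the double sum in \eqref{e:exp}. The left side of \eqref{e:exp} is thus at most
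\[
C+\sum_{|w|<m}\ \sum_{t=1}^{e(w)-1}|\epsilon_{w,t}|+\sum_{|w|=m}|T_w| .
\]
In the first sum, at most $Ck^{l-2}$ pairs $(w,t)$ satisfy $\gap(w)\vee(e(w)-t)=k$. By \eqref{e:dec}, this sum is at most $C\sum_kk^{l-2}\theta_p(k)$.

If $|w|=m$, we telescope along the times $e(w)-2^j$, $j\geq0$, as in Step 1 above. This gives $|T_w|\leq\sum_{j\geq0}2^{j\delta}\cN_{e(w)-2^j}(\overline{Y_w})$. By \eqref{e:dec},
\begin{align*}
\sum_{|w|=m}|T_w|&\leq C\sum_{k\geq0}\sum_{j\geq0}(k+1)^{l-2}2^{j\delta}\theta_p(k\vee2^j)\\
&\leq C\sum_{k\geq1}k^{p-2}\theta_p(k)+C\sum_{j\geq0}2^{j(p-1)}\theta_p(2^j).
\end{align*}
This is finite by \eqref{e:theta}, because $\theta_p$ is non-increasing.
\end{proof}

We next remove the memory from \eqref{e:exp}. Let $\varphi_i=\mu(S_i)\mu(S_{i-1})^{-1}\in\A$. These quotients play the role of the quotients of characteristic functions in Heinrich's method \cite{Hei}.

\begin{lem}\label{l:one}
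\begin{enumerate}[label=(\roman*)]
\item For $i\geq1$, $|\E g(S_i)-\E(\varphi_ig)(S_{i-1})|\leq C[g]_p$.
\item There is $\varphi\in\A$ such that $\|(\varphi_i-\varphi)^{[r]}\|\leq Ci^{r-p}$ for $0\leq r\leq l$ and $i\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{e:poly}, the difference vanishes for polynomials. Put $j=i-1$ and $\psi_r(t)=\|\E g^{(r)}(S_t)\|$. By Lemma \ref{l:flat}, we may assume that $[g]_p\leq1$ and that $\psi_r(j)=0$ for $0\leq r\leq l$. Then $\E(\varphi_ig)(S_{i-1})=0$, and it suffices to show that
\[
\psi_r(t)\leq C|t-j|^{p-r}\qquad(t\geq0,\ 0\leq r\leq l).
\]
For $r=l$, we have $\psi_l(t)\leq\E\|S_t-S_j\|^\delta\leq C|t-j|^\delta$. Let $r<l$ and suppose the bound known for the larger indices. Apply \eqref{e:exp} with $m=l-r$ to $zg$, where $z\in\Sy_r$ and $\|z\|\leq1$. Together with \eqref{e:pi}, this gives for $t\geq1$
\[
|\psi_r(t)-\psi_r(t-1)|\leq C+C\sum_{s=2}^{l-r}\sum_{k\geq0}\|\pi_s(k)\|\,(|t-j|+k+1)^{p-r-s}\leq C(1+|t-j|)^{p-r-1}.
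\]
Summing between $j$ and $t$ completes the induction.

(ii) Let $\pi(k)=\sum_{s=2}^l\pi_s(k)$. For polynomials the right side of \eqref{e:exp} is zero when $m=l$. Hence $\mu(S_i)=\mu(S_{i-1})+\sum_{k<i}\pi(k)\mu(S_{i-k-1})$ in $\A$, that is,
\[
\varphi_i=1+\sum_{k=0}^{i-1}\pi(k)(\varphi_{i-1}\cdots\varphi_{i-k})^{-1}.
\]
We define $\varphi$ by the equation $\varphi=1+\sum_{k\geq0}\pi(k)\varphi^{-k}$. In both equations, the component of degree $r$ of the right side only involves components of degree at most $r-2$ of the unknowns. Moreover, consider a product of $k$ factors with constant term $1$ and with bounded components up to degree $d$. Its component of degree $d$ is $O((k+1)^d)$. By \eqref{e:pi} and induction on the degree, $\varphi$ is therefore well defined and $\sup_i\|\varphi_i\|<\infty$.

We prove the estimate by induction on $r$. The difference is zero for $r\leq1$. For $r\geq2$, the terms with $k\geq i/2$ in either series contribute at most
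\[
C\sum_{s=2}^r\sum_{k\geq i/2}(k+1)^{r-s}\|\pi_s(k)\|\leq Ci^{r-p}.
\]
For $k<i/2$, replace the factors one at a time, using $\varphi_t^{-1}-\varphi^{-1}=(\varphi-\varphi_t)\varphi_t^{-1}\varphi^{-1}$ with $t>i/2$. For $s\geq2$, the induction hypothesis shows that the component of degree $r-s$ of $(\varphi_{i-1}\cdots\varphi_{i-k})^{-1}-\varphi^{-k}$ has norm at most
\[
Ck\sum_{d=2}^{r-s}i^{d-p}(k+1)^{r-s-d}\leq Ci^{r-p}.
\]
Since $\sum_k\|\pi_s(k)\|<\infty$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
The lower bound is obtained with $f(x)=A(x^r)/r!$, where $A$ is a symmetric $r$-linear form of norm at most $M$.

\emph{Cumulants.} The map $Y\mapsto\log\mu(Y)$ is additive over independent variables. The sum of two independent copies of $G$ has the law of $\sqrt2\,G$, so $\log\mu(G)=\Sigma/2$. Set
\[
\lambda_i=\log\varphi_i-\Sigma/2,\qquad\lambda=\log\varphi-\Sigma/2,\qquad\eta_i=e^{\lambda_i}-1,\qquad\eta=e^\lambda-1 .
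\]
These elements of $\A$ have no component of degree $0$ or $1$. By Lemma \ref{l:one}(ii) and the definition of $K_n$,
\begin{equation}\label{e:lambda}
\|(\lambda_i-\lambda)^{[r]}\|+\|(\eta_i-\eta)^{[r]}\|\leq Ci^{r-p},\qquad K_n^{[r]}=n^{-r/2}\sum_{i=1}^n\lambda_i^{[r]} .
\end{equation}
Since $\E W_n^2\to\Sigma$, we have $\lambda^{[2]}=0$ and $K_n\to0$. The identity $\mu(W_n)-\mu(G)=\mu(G)(e^{K_n}-1)$ then shows that
\begin{equation}\label{e:dn}
C^{-1}\|K_n\|\leq d_n\leq C\|K_n\|\qquad\text{for large }n.
\end{equation}

\emph{One Lindeberg step.} For $[g]_p<\infty$, let $H_i(x)=\E g(x+S_i+\sqrt{n-i}\,G)$. We claim that
\begin{equation}\label{e:H}
|H_i(x)-(1+\eta_i)H_{i-1}(x)|\leq C[g]_p,\qquad x\in\B,\ 1\leq i\leq n .
\end{equation}
Let $F(x)=\E g(x+S_{i-1}+\sqrt{n-i}\,G)$. By Lemma \ref{l:one}(i), $|H_i-\varphi_iF|\leq C[g]_p$. Next, $H_{i-1}=\E F(\cdot+G)$ and $1+\eta_i=\varphi_i\mu(G)^{-1}$. By \eqref{e:poly}, $\varphi_iF(x)-(1+\eta_i)H_{i-1}(x)$ is therefore unchanged when a polynomial is subtracted from $F$. So we may assume that $F$ is flat at $x$. Then $\varphi_iF(x)=0$ and $\|H_{i-1}^{(r)}(x)\|\leq[g]_p\E\|G\|^{p-r}$, which proves \eqref{e:H}.

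\emph{Summation.} Let $f\in\Lambda_p(\B,M)$. By Lemma \ref{l:flat}, there is a polynomial $P$ such that $\E(f-P)(\cdot+G)$ is flat at $0$ and $\Delta_n(P)\leq Cd_n$. Take $g=n^{p/2}(f-P)(n^{-1/2}\,\cdot)$. Then $[g]_p\leq1$, $H_0$ is flat at $0$, and $|H_n(0)|=n^{p/2}\Delta_n(f-P)$.

For $1\leq j\leq n$ and $h\geq1$, let $N=h^p+\sup_{i\leq j,\|x\|\leq h}|H_i(x)|$. By \eqref{e:H} and Lemma \ref{l:LK},
\[
N\leq2h^p+Cj+C_1jh^{-2}N
\]
for some constant $C_1$. Choosing $h^2=(2C_1+1)j$ gives $N\leq Cj^{p/2}$. By Lemma \ref{l:LK} again, $\|H_{j-1}^{(r)}(0)\|\leq Cj^{(p-r)/2}$. We now sum \eqref{e:H} at $x=0$ and use \eqref{e:lambda}:
\[
|H_n(0)|\leq Cn+C\sum_{j=1}^n\sum_{r=2}^l\big(\|\eta^{[r]}\|+j^{r-p}\big)j^{(p-r)/2}\leq Cn+C\sum_{r=3}^l\|\eta^{[r]}\|\,n^{1+(p-r)/2}.
\]
If $\lambda=0$, then $\eta=0$ and the upper bound is proved. Otherwise, let $s\geq3$ be the least degree such that $\lambda^{[s]}\neq0$. Then $\eta^{[r]}=0$ for $r<s$, so $\Delta_n(f-P)\leq Cn^{1-s/2}$. On the other hand $K_n^{[s]}=n^{1-s/2}(\lambda^{[s]}+o(1))$, so \eqref{e:dn} gives $n^{1-s/2}\leq Cd_n$ for large $n$. The remaining values of $n$ are absorbed in the constant.

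Finally, let $p\in]3,4]$. We have $\E S_n^3=6\sum_{i\leq n}\lambda_i^{[3]}$, so $n^{-1}\E S_n^3\to6\lambda^{[3]}$. By \eqref{e:lambda}, $\|K_n^{[2]}\|\leq C/n\leq Cn^{1-p/2}$ and
\[
\|K_n^{[3]}-n^{-1/2}\lambda^{[3]}\|\leq Cn^{-3/2}\sum_{i=1}^ni^{(3-p)/2}\leq Cn^{1-p/2}.
\]
With \eqref{e:dn}, this gives the last assertions.
\end{proof}

\subsection{Proof of Theorem \ref{t:edge}}

We keep the elements $\lambda_i$ and $\eta_i$ defined above, but products are no longer truncated. The norm $|z|_n=\sum_rn^{-r/2}\|z^{[r]}\|$ is submultiplicative. By \eqref{e:lambda}, $|\lambda_i|_n\leq C(n^{-1}i^{2-p}+n^{-3/2})$, so $\sum_{i\leq n}|\lambda_i|_n\leq Cn^{-1/2}$. Set
\[
\cE(z)=\sum_{j=0}^{l-2}\frac{z^j}{j!},\qquad z_i=\cE(\lambda_{i+1}+\dots+\lambda_n),\qquad z_n=1 .
\]
Since $2(l-1)>l$, the elements $1+\eta_i$ and $\cE(\lambda_i)$ agree up to degree $l$. Also, $\cE(z)\cE(z')-\cE(z+z')$ is a linear combination of monomials $z^jz'^k$ with $k\geq1$ and $j+k\geq l-1$. Hence
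\begin{equation}\label{e:z}
|z_i(1+\eta_i)-z_{i-1}|_n\leq C\big(n^{-(l+1)/2}+|\lambda_i|_n\,n^{-(l-2)/2}\big).
\end{equation}
The element on the left has components only in degrees between $2$ and $l(l-1)$.

Let $g=f(n^{-1/2}\,\cdot)$, and let $H_i$ be as in \eqref{e:H}. We have $\|H_i^{(r)}(0)\|\leq n^{-r/2}$ for $2\leq r\leq l^2$. Since $z_i$ has degree at most $l(l-2)$, we also have $[z_ig]_p\leq C|z_i|_n\,n^{-p/2}\leq Cn^{-p/2}$. Applying \eqref{e:H} to $z_ig$ and using \eqref{e:z}, we obtain
\[
|z_iH_i(0)-z_{i-1}H_{i-1}(0)|\leq C\big(n^{-p/2}+n^{-(l+1)/2}+|\lambda_i|_n\,n^{-(l-2)/2}\big).
\]
As $p\leq l+1$, the sum over $i$ is $O(n^{1-p/2})$. It remains to note that $z_nH_n(0)=\E f(W_n)$ and $z_0H_0(0)=\E[(\cE(K_n)f)(G)]$.\qed

\subsection{Proofs of Lemmas \ref{l:type} and \ref{l:mix}}

\begin{proof}[Proof of Lemma \ref{l:type}]
By the series representation of projective tensors and by polarization, $\sigma_k=\sum_j\pm x_{k,j}^2$ with $\sum_j\|x_{k,j}\|^2\leq2\|\sigma_k\|+2^{-k}$. Let $\zeta_{k,j}$ be independent standard normal variables. As $\B$ is of type 2, the series $G^*=\sqrt2\sum_{k,j}\zeta_{k,j}x_{k,j}$ converges in quadratic mean. Its covariance dominates that of each $W_n$.

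In a space of type 2, normalized sums of independent copies of a centered square integrable variable converge in law to a Gaussian element \cite{HP}, and their squared norms are uniformly integrable \cite{AG}. Applied to $W_n$, this gives a centered Gaussian $G_n$ with $\E G_n^2=\E W_n^2$. By Anderson's inequality, $\mathbb P(G_n\notin K)\leq\mathbb P(G^*\notin K)$ for every closed convex symmetric set $K$. So $(G_n)$ is tight and $(\|G_n\|^2)$ is uniformly integrable. Any limit point $G$ is centered Gaussian and satisfies $\E G^2=\lim\E W_n^2=\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mix}]
The last assertion follows from $u^{-1}\int_0^uQ^s\leq(u^{-1}\int_0^uQ^p)^{s/p}$ and $u^{-1}\int_0^uQ^p\geq\int_0^1Q^p>0$.

Let $i_1,\dots,i_l\geq k$ and $Z\in\cZ_0$. By the coupling property of $\tau$ \cite{DPR}, on an enlarged space there is a copy $(X'_1,\dots,X_l')$ of $(X_{i_1},\dots,X_{i_l})$, independent of $\F_0$, such that $\sum_j\E\|X_{i_j}-X_j'\|\leq l\tau_l(k)$. Let $D=\max_j\|X_{i_j}-X'_j\|$. Let $V$ be the maximum of $Z$, $\|X_0\|$ and all the $\|X_{i_j}\|$ and $\|X_j'\|$. Then $D\leq2V$ and $\E D\leq2l\int_0^{u_k}Q$.

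If $u_k=0$, then $D=0$. Otherwise, put $t=Q(u_k)$ and let $1\leq s\leq p$. By convexity, $\E(V-t)_+^s\leq(2l+2)\E(\|X_0\|-t)_+^s\leq(2l+2)\int_0^{u_k}Q^s$. Distinguishing whether $V\leq2t$ or not, we get
\begin{equation}\label{e:VD}
\E(V^{s-1}D)\leq(2t)^{s-1}\E D+2^{s+1}\E(V-t)_+^s\leq C\int_0^{u_k}Q^s .
\end{equation}
For $r\leq l$,
\[
\|\E_0\overline{X_{i_1}\cdots X_{i_r}}\|=\|\E_0(X_{i_1}\cdots X_{i_r}-X_1'\cdots X_r')\|\leq r\,\E_0(V^{r-1}D).
\]
So \eqref{e:VD} gives $\theta_p(k)\leq C\int_0^{u_k}(Q+Q^p)\leq C\int_0^{u_k}Q^p$. If $p\leq3$, this also bounds $b^*(k)\leq\theta_p(k)$. Taking $i_1=k$, we have $\|\E_0(X_0X_k)\|\leq\E_0(VD)$. The bound on $\|\sigma_k\|$ follows from \eqref{e:VD} with $s=2$. Finally, for $p\leq3$, the expectation defining $a^*(k)$ is at most $\E(V^{p-1}D)+\|\sigma_k\|\,\E Z^\delta\leq C\int_0^{u_k}Q^p$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

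The upper bounds come from Lemma \ref{l:type} and Corollary \ref{c:mix}, since $\E S_n^3=0$ for a symmetric sequence. For the lower bounds we build long constant stretches and send them in different directions. Spreading the mass over many coordinates is a usual source of lower bounds in the independent case (see \cite{BGPR}).

\medskip\noindent\emph{Construction.} For $u\in]0,1[$, let $L(u)=\#\{k\geq0:u_k>u\}$. This is a positive integer, because $u_k\to0$, and $L(u)>k$ if and only if $u<u_k$. Partition $]0,1[$ into intervals $I_j$, and choose disjoint finite sets $B_j$ of coordinates of $\ell^2$. Let $(e_i)$ be the canonical basis.

Consider a Poisson process on $\Z\times]0,1[$ whose intensity is the product of the counting measure and $du/(2L(u))$. Each point $(t,u)$ with $u\in I_j$ receives an independent mark $\xi$, uniform on $\{\pm e_i:i\in B_j\}$. We say that $(t,u)$ \emph{covers} the sites $t,\dots,t+L(u)-1$. The second coordinates of the points covering a given site form a Poisson process of intensity $du/2$ on $]0,1[$. Among the points covering $k$, \emph{select} the one with the smallest $u$, and set $X_k=Q(u)\xi$. If there is no such point, set $X_k=0$.

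This sequence is stationary and symmetric. Since $\mathbb P(\|X_0\|>Q(u))\leq u/2$, we have $Q_{\|X_0\|}\leq Q$. The past $(X_s)_{s\leq0}$ depends only on the marked points with $t\leq0$. Replacing these points by an independent copy produces a copy of $(X_s)_{s\geq k}$ which is independent of the past. It coincides with the original unless an old or a new point with $t\leq0$ covers $k$. Therefore
\[
\beta(k)\leq2\int_0^1\frac{(L(u)-k)_+}{2L(u)}\,du\leq u_k ,
\]
and the sequence belongs to $\mathcal C$.

\medskip\noindent\emph{Test functions.} Let $f_j(x)=\sum_{i\in B_j}|x_i|^p$. This function is flat at $0$. Since $l\geq2$, we have $\sum_i|h_{1,i}\cdots h_{l,i}|\leq\|h_1\|\cdots\|h_l\|$, so $[f_j]_p$ is bounded by a constant depending only on $p$.

Let $N_{t,u}$ be the number of sites of $\{1,\dots,n\}$ at which $(t,u)$ is selected, and $n_{t,u}$ the number of these sites that it covers. For independent uniform signs, $\E|\sum\pm y_s|^p\geq(\sum y_s^2)^{p/2}\geq\sum|y_s|^p$. Hence $\E f_j(S_n)\geq\E\sum N_{t,u}^pQ^p(u)$, the sum being over the points with $u\in I_j$. A point added at $(t,u)$ is selected at each site that it covers with probability $e^{-u/2}$. By the Mecke formula and Jensen's inequality,
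\[
\E f_j(S_n)\geq e^{-p/2}\int_{I_j}\frac{Q^p(u)}{2L(u)}\sum_{t\in\Z}n_{t,u}^p\,du .
\]
The numbers $n_{t,u}$, $t\in\Z$, add up to $nL$, and at most $n+L$ of them are nonzero. H\"older's inequality gives $\sum_tn_{t,u}^p\geq nL\,((L\wedge n)/2)^{p-1}$.

The law of the sequence is invariant under permutations of $B_j$, so the coordinates of $G$ in $B_j$ have equal variances. By Lemma \ref{l:mix}, $\E\|G\|^2$ is bounded uniformly over $\mathcal C$. Thus $\E f_j(G)\leq C(\#B_j)^{1-p/2}$, and
\begin{equation}\label{e:low}
D_n(p,0)\geq c\,n^{1-p/2}\int_{I_j}(L\wedge n)^{p-1}Q^p-C(\#B_j)^{1-p/2},
\end{equation}
with constants which do not depend on $n$ or on the sets $I_j$ and $B_j$.

\medskip\noindent\emph{Proof of (i).} Take the single interval $I_1=]0,1[$ and let $\#B_1\to\infty$. Since $(L\wedge n)^{p-1}\geq\sum_{k<n}(k+1)^{p-2}\mathbf 1_{L>k}$, \eqref{e:low} shows that $\sup_{\mathcal C}D_n(p,M)$ is at least a constant times the first term of $r_n$.

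For the second term, take $f(x)=M\|x\|^2/2$. Only a point selected at both $0$ and $k$ contributes to $\E\langle X_0,X_k\rangle$. By the Mecke formula,
\[
\Delta_n(f)=M\sum_{k\geq1}\frac{k\wedge n}n\,\E\langle X_0,X_k\rangle\geq\frac M{2e}\int_0^1Q^2\sum_{k\geq1}\frac{k\wedge n}n\,\frac{(L-k)_+}L .
\]
When $L>n$, the inner sum is at least $\sum_{k<L}k(L-k)/L^2=(L^2-1)/(6L)\geq(L-n)/6$. We conclude with the identity $\int_0^1(L-n)_+Q^2=\sum_{k\geq n}\int_0^{u_k}Q^2$.

\medskip\noindent\emph{Proof of (ii).} Here $\int_0^1L^{p-1}Q^p=\infty$. So we can choose the intervals $I_j$, $j\geq1$, each bounded away from $0$, with $\int_{I_j}L^{p-1}Q^p\geq j$. Take increasing integers $n_j\geq\sup_{I_j}L$, and $\#B_j=n_{j+1}$. For $n_j\leq n<n_{j+1}$, \eqref{e:low} gives $n^{p/2-1}D_n(p,0)\geq cj-C$.\qed

\subsection{Proof of Proposition \ref{p:rho}}

We use the Cs\'aki--Fischer theorem (see \cite[Theorem 5.1]{Bra}): if the $\sigma$-fields $\mathcal A_j\vee\mathcal B_j$ are independent, the maximal correlation of $\bigvee_j\mathcal A_j$ and $\bigvee_j\mathcal B_j$ is the supremum of those of the pairs $(\mathcal A_j,\mathcal B_j)$.

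Let $m\geq2$ and let $q\geq100m^2$ be prime. In the projective plane of order $q$, choose uniformly a pair $(U,V)$ made of a point $U$ and a line $V$ through it. The product of the incidence matrix and its transpose is $q$ times the identity plus the all-ones matrix. So the maximal correlation of $U$ and $V$ is $\sqrt q/(q+1)\leq q^{-1/2}$. On the other hand, a uniform point and an independent uniform line are incident with probability at most $1/q$.

Let $(U_{k,s},V_{k+s,s})$, for $k\in\Z$ and $1\leq s\leq m$, be independent copies of $(U,V)$. Set $J_k=(U_{k,s},V_{k,s})_{1\leq s\leq m}$ and $Y_k=\epsilon_ke_{J_k}$. Here the $\epsilon_k$ are independent uniform signs, independent of the rest, and the $e_J$ are orthonormal. The sequence $(Y_k)$ is a symmetric stationary sequence of martingale differences. It satisfies $\rho(k)\leq q^{-1/2}$ for $k\geq1$, and $\rho(k)=0$ for $k>m$.

Write $J\sim J'$ if, for some $s$, the $s$-th point of one of them lies on the $s$-th line of the other. Let $\chi:\R\to[0,1]$ be a fixed smooth function, supported in $[1/2,2]$, with $\chi(1)=1$. Define
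\[
f(x)=\chi(\|x\|^2)\sum_{(J,J'):\,J\sim J'}x_J^2x_{J'}^2 .
\]
The sum is a homogeneous polynomial of degree $4$, bounded by $\|x\|^4$. So each derivative of $f$ is bounded independently of $m$ and $q$, and $f$ vanishes near $0$.

We have $J_k\sim J_{k'}$ whenever $1\leq k<k'\leq m$. With probability at least $1-m^2/q$ these $m$ indices are distinct, and then $f(m^{-1/2}\sum_{k=1}^mY_k)\geq1-1/m\geq1/2$. If $G$ is Gaussian with the covariance of $Y_0$, and $J_0'$ is an independent copy of $J_0$, then $\E f(G)\leq3\,\mathbb P(J_0\sim J_0')\leq6m/q$. Hence $\Delta_m(f)\geq1/4$.

Now choose increasing integers $m_j\geq2$ with $\varepsilon_{m_j}\leq2^{-j^2}$, and primes $q_j\geq100m_j^2$ with $q_j^{-1/2}\leq\min_{k\leq m_j}\alpha_k$. Place independent sequences $Y^{(j)}$ with these parameters in orthogonal subspaces of $\ell^2$, and let $f_j$ be the associated functions, extended by orthogonal projection. Set $X_k=\sum_{j\geq1}2^{-j}Y_k^{(j)}$. The Cs\'aki--Fischer theorem gives $\rho(k)\leq\alpha_k$. For some $c_p>0$, the function $c_p2^{-jp}f_j(2^j\,\cdot)$ belongs to $\Lambda_p(\ell^2,0)$. Therefore $D_{m_j}(p,0)/\varepsilon_{m_j}\geq c_p2^{j^2-jp}/4$, which tends to infinity.\qed

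\appendix
\section{Two facts on smooth functions}\label{s:annex}

The first fact is a local form of the Landau--Kolmogorov inequality.

\begin{lem}\label{l:LK}
There is a constant $C_0$, depending only on $p$, with the following property. If $[H]_p\leq1$, $h>0$ and $N\geq h^p+\sup_{\|y\|\leq h}|H(y)|$, then $\|H^{(r)}(x)\|\leq C_0h^{-r}N$ for $\|x\|\leq h$ and $0\leq r\leq l$.
\end{lem}

\begin{proof}
The Taylor polynomial of $H$ at $0$ is bounded by $N$ on the ball of radius $h$. Restrict it to a line through $0$. All norms on real polynomials of degree at most $l$ being equivalent, we get $|H^{(r)}(0)(y^r)|\leq CN$ for $\|y\|\leq h$. By polarization, $\|H^{(r)}(0)\|\leq Ch^{-r}N$. Taylor's formula for $H^{(r)}$ extends the bound to $\|x\|\leq h$.
\end{proof}

Derivatives of order larger than $l$ annihilate polynomials, so the action of $\A$ on polynomials respects the product of $\A$. By Taylor's formula, if $P$ is a polynomial and $\E\|Y\|^p<\infty$,
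\begin{equation}\label{e:poly}
\E P(\cdot+Y)=\mu(Y)P .
\end{equation}

\begin{lem}\label{l:flat}
Let $\E\|Y\|^p<\infty$ and $[g]_p<\infty$. There is a polynomial $P$ such that $\E(g-P)(\cdot+Y)$ is flat at $0$ and
\[
\max_{2\leq r\leq l}\|P^{(r)}(0)\|\leq\|\mu(Y)^{-1}\|\max_{2\leq r\leq l}\|\E g^{(r)}(Y)\| .
\]
\end{lem}

\begin{proof}
Let $P_0$ be the Taylor polynomial of $\E g(\cdot+Y)$ at $0$, and take $P=\mu(Y)^{-1}P_0$. Flatness follows from \eqref{e:poly}. The bound holds because $P^{(r)}(0)$ only involves derivatives of $P_0$ at $0$ of order at least $r$.
\end{proof}

\end{document}
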